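\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\cj}{\mathfrak{c}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sigmaEss}{\sigma_{\mathrm{ess}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
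\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Generalised eigenvectors of complex Jacobi matrices with slowly oscillating entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex Jacobi matrix, generalised eigenvectors, Stolz class, Tur\'an determinants, essential spectrum}
\subjclass[2020]{Primary: 47B36.}

\begin{document}

\begin{abstract}
We study two-sided bounds for generalised eigenvectors of bounded and unbounded complex Jacobi matrices. We prove uniform bounds when a twisted difference of any order of the transfer matrices is summable. No convergence is assumed, and the range of the spectral parameter is optimal apart from one degenerate case. For convergent transfer matrices with differences in $\ell^p$, $p<2$, we show that the bounds are almost everywhere equivalent to an explicit scalar condition. For $p=2$ this equivalence can fail at every interior point of the essential spectrum. We also determine the essential spectrum of a class of periodically modulated matrices.
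\end{abstract}

\maketitle

\section{Introduction}
Two complex sequences $(a_n : n\in\NN_0)$ and $(b_n : n\in\NN_0)$, with all $a_n\neq0$, determine the \emph{complex Jacobi matrix} $\calA$, which acts on sequences by
\[
(\calA u)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}\qquad(n\ge0),
\]
the first term being absent for $n=0$. We write $A$ for the closure in $\ell^2(\NN_0)$ of its restriction to finitely supported sequences. If the domain of $A$ equals $\{u\in\ell^2:\calA u\in\ell^2\}$, then $\calA$ is called \emph{proper}. Carleman's condition $\sum 1/|a_n|=\infty$ is sufficient for this (see \cite[Example 2.7]{Be}).

As $A$ need not be normal, its continuous spectrum is usually approached through \emph{generalised eigenvectors}. These are the non-zero sequences $u$ with $(\calA u)_n=zu_n$ for all $n\geq1$. Fix $N\geq1$ and $i\in\{0,\ldots,N-1\}$, and set
\[
B_j(z)=\begin{pmatrix}0&1\\-\frac{a_{j-1}}{a_j}&\frac{z-b_j}{a_j}\end{pmatrix},\qquad
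X_n=\prod_{j=n}^{n+N-1}B_j,\qquad
Y_n=\frac{X_{nN+i}}{\sqrt{|\det X_{nN+i}|}}.
\]
Since $\det X_n=a_{n-1}/a_{n+N-1}$, the vectors $v_n=|a_{nN+i-1}|^{1/2}(u_{nN+i-1},u_{nN+i})^t$ satisfy $v_{n+1}=Y_n(z)v_n$. We call a compact set $K\subset\CC$ \emph{stable} if there is $c>1$ such that
\begin{equation}\label{eq:stable}
c^{-1}\big(|u_0|^2+|u_1|^2\big)\le|a_{nN+i-1}|\big(|u_{nN+i-1}|^2+|u_{nN+i}|^2\big)\le c\big(|u_0|^2+|u_1|^2\big)
\end{equation}
for all $n\ge1$ and all generalised eigenvectors associated with points of $K$. A point $z$ is stable if $\{z\}$ is. Because $|\det Y_n|=1$, the set $K$ is stable exactly when the products $Y_n\cdots Y_m$, $m\le n$, are uniformly bounded on $K$.

For real coefficients stability is well studied. Stolz \cite{St} treated potentials with a summable difference of higher order, and \'Swiderski and Trojan \cite{ST} proved \eqref{eq:stable} for transfer matrices in the Stolz class of any order. Christ and Kiselev \cite{CK1,CK2} obtained asymptotics at almost every energy for Schr\"odinger operators with the potential, or a derivative of it, in $L^p$, $p<2$; see \cite{KK} for the discrete case. For square-summable variation see \cite{KS,LL}.

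For complex coefficients, the best result known to us is due to \'Swiderski \cite[Theorem A]{Sw}. Put $\Delta x_n=x_{n+1}-x_n$ and $\tD x_n=x_{n+1}-\overline{x_n}$, where matrices are conjugated entrywise. He proved that $K$ is stable provided that
\begin{itemize}
\item $X_{nN+i}$ converges to a matrix which, on $K$, is real and has negative discriminant;
\item $a_{nN+i-1}/|a_{nN+i-1}|$ converges and $a_{nN+i-1}/a_{(n+1)N+i-1}\to1$;
\item $\sum_n\sup_K\|X_{(n+1)N+i}-\overline{X_{nN+i}}\|<\infty$.
\end{itemize}
Our first theorem removes all the convergence assumptions, allows differences of any order, and has a converse.

\begin{maintheorem}\label{thm:A}
Let $K\subset\CC$ be compact. Suppose that $(Y_n)$ is uniformly bounded on $K$ and that for some $r\geq1$
\begin{equation}\label{eq:twisted}
\sum_{n\ge1}\sup_{z\in K}\big\|\tD^rY_n(z)\big\|<\infty.
\end{equation}
Let $\mathcal L$ be the set of all limits of sequences $Y_{n_k}(z_k)$ with $n_k\to\infty$ and $z_k\in K$.
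\begin{enumerate}[(a)]
\item If $\tr(\overline YY)<2$ for every $Y\in\mathcal L$, then $K$ is stable.
\item If some $Y\in\mathcal L$ satisfies $\tr(\overline YY)\ge2$ and $\overline YY\ne\Id$, then $K$ is not stable.
\end{enumerate}
\end{maintheorem}

The number $\tr(\overline YY)$ is always real, and for real $Y$ with determinant one it equals $2+\discr Y$. Under the hypotheses of \cite{Sw} the sequence $|\det X_{nN+i}|$ has bounded variation and tends to $1$, so part (a) applies with $r=1$. The only case left undecided involves limit points with $\overline YY=\Id$, and there $\mathcal L$ does not determine the answer (Example~\ref{ex:wvn}).

It is natural to ask how far summability can be relaxed. One cannot simply replace $\ell^1$ by $\ell^p$, $p>1$, in \eqref{eq:twisted}. The modulus of the leading term of the asymptotics may then drift (Example~\ref{ex:lp}), and resonances may destroy individual points (Example~\ref{ex:wvn}). Our second theorem says that for $p<2$ and convergent $(Y_n)$ these are the only obstructions.

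To include unbounded matrices we use a \emph{time scale}, that is, a sequence $0<\tau_n\le1$ with $\tau_{n+1}/\tau_n\to1$. Put $t_n=\tau_1+\dots+\tau_{n-1}$ and $J_j=\{n: j\le t_n<j+1\}$. Let $\ell^p_\tau$ be the space of sequences with finite norm
\[
\|x\|_{p,\tau}=\Big(\sum_{j\geq0}\Big(\sum_{n\in J_j}|x_n|\Big)^p\Big)^{1/p}.
\]

\begin{maintheorem}\label{thm:B}
Let $1\le p<2$, let $r\geq1$, and let $\tau$ be a time scale. Suppose that
\begin{enumerate}[(a)]
\item $Y_n\to\calY$ and $\tau_n^{-1}Y_n'\to\calG$ locally uniformly on $\CC$, where $\tr\calG\not\equiv0$;
\item $\big(\sup_{|z|\le1}\|\Delta^jY_n(z)\|^{r/j}:n\in\NN\big)\in\ell^p_\tau$ for $j=1,\ldots,r$.
\end{enumerate}
Then every $z_0$ with $\discr\calY(z_0)\ne0$ has a neighbourhood $U$, and there is $M\geq1$, such that the following holds for all $z\in U$ outside a set of one-dimensional Hausdorff measure zero. The point $z$ is stable if and only if
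\begin{equation}\label{eq:W}
\sup_{n\ge M}\bigg|\log\Big\|\prod_{k=M}^nY_k(z)P_k(z)\Big\|\bigg|<\infty,
\end{equation}
and in that case there are generalised eigenvectors $u^\pm$ with
\begin{equation}\label{eq:asym}
v_n^\pm=\Big(\prod_{k=M}^{n-1}\mu_k^\pm(z)\Big)\big(e^\pm(z)+o(1)\big),
\end{equation}
where $e^\pm(z)$ is a basis of eigenvectors of $\calY(z)$. If $p=1$, there are no exceptional points.
\end{maintheorem}

The rank one projections $P_k$ and the numbers $\mu^\pm_k$ are explicit functions of $Y_k,\ldots,Y_{k+r}$; see \eqref{eq:iter} and \eqref{eq:diag}. For $r=1$, $P_k$ is just a spectral projection of $Y_k$. Condition \eqref{eq:W} is scalar: it says that $\prod_{k\le n}|\mu_k^+|$ stays away from $0$ and $\infty$. When $\tau_n\equiv1$, the hypotheses reduce to convergence of $(Y_n)$ to a limit with non-constant trace, together with $\Delta^rY\in\ell^p$. Twisted differences in $\ell^p$ are covered by doubling $N$ (Remark~\ref{rem:double}). No reality of the coefficients or of $\calY$ is assumed.

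The range $p<2$ is optimal, and the failure at the endpoint is complete.

\begin{maintheorem}\label{thm:C}
There is a complex sequence $b\in\ell^2$, with $\sum b_n$ convergent, such that for $a_n\equiv1$ and $N=1$ no point of $\CC$ is stable, although \eqref{eq:W} holds at every $z\in(-2,2)$.
\end{maintheorem}

Muscalu, Tao and Thiele \cite{MTT} showed that the multilinear estimates of Christ and Kiselev fail in $L^2$, and remarked that boundedness of eigenfunctions might then depend on the potential being real. Theorem~\ref{thm:C} confirms this. Its proof uses their chirp, multiplied by a complex constant. For \emph{real} square-summable coefficients the question belongs to the nonlinear Carleson problem, on which we make no claim; see \cite{De} for a recent counterexample to its strong form.

Let us describe the main ideas. Twisting turns the recurrence into a slowly varying antilinear one. Its action on Hermitian forms has $1$ as a simple eigenvalue, even at the resonance $\overline YY=-\Id$, and the eigenvector is the Tur\'an form of \cite{Sw}. Hence this form can be corrected to any order. In Theorem~\ref{thm:B} the new difficulty is that the phases are not real. Their imaginary parts are controlled only on an unknown measurable set, where one cannot integrate by parts. We overcome this by complex interpolation in a parameter multiplying the imaginary part (Lemma~\ref{lem:HY}), followed by a stopping time argument.

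Section~\ref{sec:2} contains the construction of almost invariant projections. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:3}, \ref{sec:4} and \ref{sec:5}, respectively. Section~\ref{sec:6} gives spectral consequences and examples.

\subsection*{Notation}
We write $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$, and $\I$ for the imaginary unit. Matrix products are ordered as $\prod_{k=m}^nY_k=Y_n\cdots Y_m$, and $\discr Y=(\tr Y)^2-4\det Y$. Entrywise conjugation is also denoted by $\cj$. The letter $c$ stands for positive constants, and $f\asymp g$ means $c^{-1}g\le f\le cg$. The set $\sigmaEss(A)$ consists of those $z$ for which $A-z$ is not Fredholm.

\section{Preliminaries}\label{sec:2}

\subsection{Stolz classes}
The following is a discrete form of the Gagliardo--Nirenberg inequality.

\begin{lemma}\label{lem:GN}
Let $x$ be a bounded sequence in a normed space and let $1\le p<\infty$. If $\sum\|\Delta^rx_n\|^p<\infty$, then $\sum\|\Delta^jx_n\|^{rp/j}<\infty$ for $1\le j\le r$.
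\end{lemma}
\begin{proof}
Assume that $r\ge2$ and $\|x_n\|\le1$, and put $d_k=\|\Delta^rx_k\|$. If $d_k=0$ for large $k$, then $x$ is eventually a bounded polynomial, hence eventually constant. Otherwise split $\NN$ into consecutive intervals $I=[m,m+L)$, where $L$ is the least integer with $L^{r-1}\sum_{k\in I}d_k\ge1$.

Let $f$ be the polynomial of degree less than $r$ which agrees with $x$ at $m,\ldots,m+r-1$. Repeated summation and the minimality of $L$ give
\[
\|\Delta^j(x-f)_n\|\le L^{r-1-j}\sum_{m\le k<n}d_k\le cL^{-j}\qquad(n\in I,\ 0\le j<r).
\]
In particular $\|f\|\le c$ on $I$. If $L\ge r$, Lagrange interpolation at $r$ equally spaced points of $I$, with spacing comparable to $L$, yields $\|\Delta^jf_n\|\le cL^{-j}$ on $I$. Thus $\|\Delta^jx_n\|\le cL^{-j}$ on $I$, and this is trivial when $L<r$. Therefore, for $1\le j<r$,
\[
\sum_{n\in I}\|\Delta^jx_n\|^{rp/j}\le cL^{1-rp}\le cL\Big(\frac1L\sum_{k\in I}d_k\Big)^p\le c\sum_{k\in I}d_k^p.\qedhere
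\]
\end{proof}

The space $\ell^p_\tau$ is contained in $\ell^p$, and $\ell^1_\tau=\ell^1$. It is shift invariant, since $n\in J_j$ implies $n+1\in J_j\cup J_{j+1}$.

For the rest of this section, $(Z_n)$ is a uniformly bounded sequence of maps from a set $K$ to a finite-dimensional space, such that
\begin{equation}\label{eq:class}
\big(\sup\nolimits_K\|\Delta^jZ_n\|^{r/j}:n\in\NN\big)\in\ell^p_\tau\qquad(1\le j\le r).
\end{equation}
We identify sequences which agree for large $n$. Let $\calS_0$ be the set of sequences $f(Z_n,\ldots,Z_{n+l})$ with $l\geq0$ and $f\in C^\infty$. For $s\ge1$ let $\calS_s\subset\calS_0$ be the linear span of the sequences
\begin{equation}\label{eq:gen}
f(Z_n,\ldots,Z_{n+l})\prod_{\nu=1}^k\xi_\nu\big(\Delta^{j_\nu}Z_{n+l_\nu}\big),\qquad j_\nu\ge1,\quad l_\nu\geq0,\quad j_1+\dots+j_k\ge s,
\end{equation}
where the $\xi_\nu$ are real linear functionals. A sequence of vectors or matrices belongs to $\calS_s$ if its entries do.

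\begin{lemma}\label{lem:S}
\begin{enumerate}[(a)]
\item Each $\calS_s$ is shift invariant, $\calS_s\calS_{s'}\subset\calS_{s+s'}$ and $\Delta\calS_s\subset\calS_{s+1}$.
\item Let $x,y\in\calS_0$ take values, for large $n$, in a compact subset of the open domain of a smooth map $g$. Then $g(x)\in\calS_0$, and $x-y\in\calS_s$ implies $g(x)-g(y)\in\calS_s$.
\item If $x\in\calS_1$, then $\sup_K|x_n|\to0$. If $x\in\calS_r$, then $(\sup_K|x_n|)\in\ell^p_\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a cut-off, $g$ is smooth everywhere, and $g(x)-g(y)=h(x,y)(x-y)$ with a smooth matrix function $h$. This gives (b) and $\Delta\calS_0\subset\calS_1$. The rest of (a) follows from the definition and the Leibniz rule.

For (c), put $\sigma_n=\sum_{j=1}^r\sup_K\|\Delta^jZ_n\|^{1/j}$, so that $(\sigma_n^r)\in\ell^p_\tau$. We have $\|\Delta^jZ_n\|\le\sigma_n^j$ for $j\le r$, and $\|\Delta^jZ_n\|\le c\max_{0\le l\le j}\sigma_{n+l}^r$ for $j>r$. Hence for $s\le r$ the sequence \eqref{eq:gen} is bounded by $c\max_{0\le l\le l_0}\sigma_{n+l}^s$ for some $l_0$.
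\end{proof}

\subsection{Almost invariant projections}
Let $\Pi$ be a smooth map on an open set $\mathcal O$ of invertible real or complex matrices, such that $\Pi(T)$ is a projection commuting with $T$. Let $(T_n)\in\calS_0$ take values, for large $n$, in a compact subset of $\mathcal O$. Starting from $G_n^{(0)}=\Id$, define
\begin{equation}\label{eq:iter}
P_n^{(k)}=\Pi\big((G_n^{(k-1)})^{-1}T_n\big),\qquad
G_n^{(k)}=\Id+\big(\Delta P_n^{(k)}\big)\big(2P_n^{(k)}-\Id\big),\qquad P_n=P_n^{(r)}.
\end{equation}
This is a discrete version of the superadiabatic iteration (see \cite{JP,Ne}). It replaces the iterated diagonalisation of \cite{St,ST}.

\begin{proposition}\label{prop:P}
The projections $P_n$ are defined for large $n$. Moreover,
\[
\big(P_n-\Pi(T_n)\big)\in\calS_1\qquad\text{and}\qquad(P_{n+1}T_n-T_nP_n)\in\calS_r.
\]
\end{proposition}
\begin{proof}
By induction and Lemma~\ref{lem:S}, $P^{(k)}\in\calS_0$ and $G^{(k)}-\Id\in\calS_1$. In particular $G_n^{(k)}\to\Id$ uniformly, so the next step is defined for large $n$, and $P^{(k)}-\Pi(T)\in\calS_1$.

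We claim that $G^{(k)}-G^{(k-1)}\in\calS_k$. This holds for $k=1$. If it holds for $k$, then $F=P^{(k+1)}-P^{(k)}\in\calS_k$ by Lemma~\ref{lem:S}(b), and so
\[
G^{(k+1)}-G^{(k)}=(\Delta F)\big(2P^{(k+1)}-\Id\big)+2\big(\Delta P^{(k)}\big)F\in\calS_{k+1}.
\]
Now $G_n^{(r)}P_n=P_{n+1}P_n=P_{n+1}G_n^{(r)}$, and $P_n$ commutes with $(G_n^{(r-1)})^{-1}T_n$. With $\Gamma=G^{(r-1)}-G^{(r)}\in\calS_r$ we obtain
\[
P_{n+1}T_n-T_nP_n=(P_{n+1}\Gamma_n-\Gamma_nP_n)\big(G_n^{(r-1)}\big)^{-1}T_n.\qedhere
\]
\end{proof}

\section{Corrected Tur\'an determinants}\label{sec:3}
Let $\mathcal H$ be the four-dimensional real space of Hermitian $2\times2$ matrices. For a $2\times2$ matrix $Z$ define $\calT_Z:\mathcal H\to\mathcal H$ by $\calT_ZH=Z^*\overline HZ$.

\begin{lemma}\label{lem:T}
Let $|\det Z|=1$ and $h=\tr(\overline ZZ)$. The characteristic polynomial of $\calT_Z$ is $(\lambda^2-1)(\lambda^2-h\lambda+1)$. If $h<2$, then $\calT_Z$ fixes a positive definite matrix $H(Z)$ with determinant $1$ and norm at most $2(2-h)^{-1/2}\|Z\|$.
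\end{lemma}
\begin{proof}
Neither $\calT_Z$ nor $h$ changes when $Z$ is multiplied by a unimodular number, so we may assume $\det Z=1$. The map $\calT_Z$ preserves the non-degenerate quadratic form $\det$, hence $\calT_Z$ and $\calT_Z^{-1}$ have the same characteristic polynomial $\chi$. Conjugation is a reflection of $\mathcal H$, and $H\mapsto Z^*HZ$ has determinant $|\det Z|^4=1$. Thus $\det\calT_Z=-1$ and $\chi(\lambda)=-\lambda^4\chi(1/\lambda)$. The complexification of $\calT_Z$ is $H\mapsto Z^*H^tZ$, whose trace is $\tr(\overline ZZ)$. Therefore $\chi(\lambda)=\lambda^4-h\lambda^3+h\lambda-1$, as claimed.

Let $E=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $H_0=\frac12(EZ-Z^*E)\in\mathcal H$. From $Z^tEZ=E=Z^*E\overline Z$ we get $\calT_ZH_0=H_0$. In terms of the entries of $Z$,
\[
4\det H_0=-4\Re Z_{12}\Re Z_{21}-|Z_{11}-\overline{Z_{22}}|^2=2\Re\det Z-h=2-h.
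\]
So for $h<2$ we take $H(Z)=\pm2(2-h)^{-1/2}H_0$ with the appropriate sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $Z_n=\cj^n(Y_n)$. By induction $\Delta^jZ_n=\cj^{n+j}(\tD^jY_n)$. So Lemma~\ref{lem:GN}, applied in the space of continuous functions on $K$, gives \eqref{eq:class} with $p=1$ and $\tau_n\equiv1$.

(a) For some $\delta>0$ and all large $n$, the values of $Z_n$ lie in the compact set
\[
\big\{Z:|\det Z|=1,\ \|Z\|\le\delta^{-1},\ \tr(\overline ZZ)\le2-\delta\big\}.
\]
On this set, by Lemma~\ref{lem:T}, $1$ is a simple eigenvalue of $\calT_Z^{-1}$, uniformly separated from the others. Moreover, the eigenvalues of $H(Z)$ lie in $[c^{-1},c]$.

Apply Proposition~\ref{prop:P} to $T_n=\calT_{Z_n}^{-1}$, with $\Pi$ the Riesz projection associated with a small circle around $1$. We obtain rank one projections $P_n$ on $\mathcal H$ such that $P_nH(Z_n)-H(Z_n)\to0$ uniformly on $K$, and
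\[
\calT_{Z_n}P_{n+1}-P_n\calT_{Z_n}=O(\epsilon_n).
\]
Here $(\epsilon_n)$ is summable, and all estimates are uniform on $K$. For large $n$ let $H_n$ be the positive multiple of $P_nH(Z_n)$ with determinant $1$. It spans the range of $P_n$, and $c^{-1}\Id\le H_n\le c\Id$. Consequently,
\[
\calT_{Z_n}H_{n+1}=P_n\calT_{Z_n}H_{n+1}+O(\epsilon_n)=\lambda_nH_n+O(\epsilon_n)
\]
with bounded real $\lambda_n$. The left-hand side is uniformly positive definite and has determinant $1$. Hence $\lambda_n>0$ for large $n$, and $\lambda_n^2=1+O(\epsilon_n)$. It follows that
\[
\calT_{Z_n}H_{n+1}=H_n+O(\epsilon_n).
\]

Let $w_n=\cj^n(v_n)$, so that $w_{n+1}=\overline{Z_nw_n}$. Define the corrected Tur\'an determinant by $S_n=\langle H_nw_n,w_n\rangle$. Then $S_n\asymp\|v_n\|^2$ and
\[
S_{n+1}=\big\langle(\calT_{Z_n}H_{n+1})w_n,w_n\big\rangle=\big(1+O(\epsilon_n)\big)S_n.
\]
Thus $\|v_n\|\asymp\|v_M\|$ for some $M$ and all $n\ge M$. The finitely many remaining transfer matrices are continuous and invertible on $K$, which proves \eqref{eq:stable}.

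(b) Let $Y_{n_k}(z_k)\to Y$. Since $\Delta Z_n\to0$ uniformly, $Y_{n_k+j}(z_k)\to\cj^j(Y)$ for every $j\geq0$. Hence $\prod_{j=0}^{2l-1}Y_{n_k+j}(z_k)\to(\overline YY)^l$ for every $l$. The matrix $\overline YY\neq\Id$ has determinant $1$ and trace at least $2$, so its powers are unbounded. Therefore $K$ is not stable.
\end{proof}

\section{Almost everywhere asymptotics}\label{sec:4}

\subsection{Diagonalisation}\label{sec:41}
In this subsection we assume the hypotheses of Theorem~\ref{thm:B}, but also allow $p=2$. The $Y_n$ are polynomials of degree at most $N$, so $Z_n=Y_n$ satisfies \eqref{eq:class} on every bounded set.

Let $\lambda^\pm(Y)$ be the two eigenvalues of a matrix $Y$ close to $\calY(z_0)$, and let $\Pi(Y)$ be the spectral projection for $\lambda^+(Y)$. Fix corresponding eigenvectors $e_0^\pm$ of $\calY(z_0)$. Define $P_n$ by \eqref{eq:iter} with $T_n=Y_n$, and let $C_n$ be the matrix with columns $P_ne_0^+$ and $(\Id-P_n)e_0^-$. Write
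\begin{equation}\label{eq:diag}
C_{n+1}^{-1}Y_nC_n=D_n(\Id+R_n),\qquad D_n=\diag(\mu_n^+,\mu_n^-),\qquad \mu_n^+/\mu_n^-=e^{\I\theta_n},
\end{equation}
where $R_n$ has zero diagonal.

All these objects are fixed bounded holomorphic functions of $Y_n,\ldots,Y_{n+r}$, as long as these matrices lie in a sufficiently small closed ball around $\calY(z_0)$. When all the arguments equal $Y$, we have $P_n=\Pi(Y)$ and $\mu_n^\pm=\lambda^\pm(Y)$. Let $U$ be any open disc containing $z_0$ such that $\calY$ maps $\overline U$ into the interior of that ball, and let $M$ be large. Then everything is defined on $U$ for $n\ge M$, and $C_n$ converges uniformly to an invertible matrix whose columns $e^\pm(z)$ are eigenvectors of $\calY(z)$.

For $M\le m\le n$ put
\[
\calD_{m,n}=\prod_{k=m}^{n-1}D_k,\qquad\Phi_{m,n}=\prod_{k=m}^{n-1}D_k(\Id+R_k),\qquad\Theta_{m,n}=\sum_{k=m}^{n-1}\theta_k,\qquad\phi_{m,n}=\Im\Theta_{m,n}.
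\]
A point $z\in U$ is stable exactly when $\Phi_{m,n}(z)$ is bounded in $m,n$.

\begin{proposition}\label{prop:diag}
\begin{enumerate}[(a)]
\item There is a positive sequence $\rho\in\ell^p_\tau$ with $\sup_U\|R_n\|\le\rho_n$.
\item We have $\prod_{k=m}^{n-1}|\mu_k^\pm|\asymp e^{\mp\phi_{m,n}/2}$. Condition \eqref{eq:W} is equivalent to $\sup_n|\phi_{M,n}(z)|<\infty$, and hence to the boundedness of $\calD_{m,n}(z)$ in $m,n$.
\item Uniformly on $U$,
\[
\frac{\theta_n'}{\tau_n}\to\kappa:=\frac{2\tr\calG}{\I\big(\lambda^+(\calY)-\lambda^-(\calY)\big)}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Since $C_n^{-1}P_nC_n=\diag(1,0)$, the matrix $C_{n+1}^{-1}(P_{n+1}Y_n-Y_nP_n)C_n$ is the commutator of $\diag(1,0)$ with $D_nR_n$. So (a) follows from Proposition~\ref{prop:P}.

Next, $\det(\Id+R_n)=1+O(\rho_n^2)$ and $\rho\in\ell^2$. Taking determinants in \eqref{eq:diag} gives $\prod_{k=m}^{n-1}|\mu_k^+\mu_k^-|\asymp1$, which is the first claim of (b). The product in \eqref{eq:W} annihilates the second column of $C_M$. It maps the first column to $(\prod_{k=M}^{n-1}\mu_k^+)Y_nP_ne_0^+$. So its norm is comparable to $\prod_{k=M}^{n-1}|\mu_k^+|$, and (b) follows.

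By the chain rule and $\tau_{n+l}/\tau_n\to1$, the limit of $\I\theta_n'/\tau_n$ is the derivative of $\log(\lambda^+/\lambda^-)$ at $\calY$ in the direction $\calG$. As $\det Y_n$ does not depend on $z$, the derivative of $\det$ in this direction vanishes. Denoting the derivative by a dot, we have $\dot\lambda^+/\lambda^+=-\dot\lambda^-/\lambda^-$ and $\dot\lambda^++\dot\lambda^-=\tr\calG$. This gives (c).
\end{proof}

We shall also use the discrete Gronwall inequality in the following form. Fix $z$, and suppose that one of the families $\Phi_{k,l}(z)$, $\calD_{k,l}(z)$, where $m\le k\le l\le n$, is bounded by $B$. Then the other one is bounded by
\begin{equation}\label{eq:gron}
B\exp\Big(cB\sum_{k=m}^{n-1}\rho_k\Big).
\end{equation}

\subsection{A Hausdorff--Young inequality with complex phases}
In the next lemma $(\theta_n)$ is any sequence with the stated properties, and $\Theta_{m,n}$, $\phi_{m,n}$ are defined from it as above.

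\begin{lemma}\label{lem:HY}
Let $1<p<2$ and $1/p+1/p'=1$. Let $I\subset\RR$ be a compact interval with an open neighbourhood $\Omega\subset\CC$. Suppose that $\theta_n$ and $g_n$ are holomorphic on $\Omega$, $|g_n|\le1$, and $\theta_n'/\tau_n\to1$ uniformly on $\Omega$. Then there are $M_1$ and $c$ with the following property. Let $m\ge M_1$, let $(x_n:n\ge m)$ be finitely supported, and let $\Sigma\subset I$ be a measurable set on which $|\phi_{m,n}|\le L$ whenever $x_n\ne0$. Then
\[
\Big\|\sum_nx_ng_ne^{\pm\I\Theta_{m,n}}\Big\|_{L^{p'}(\Sigma)}\le ce^{2L}\|x\|_{p,\tau}.
\]
\end{lemma}
\begin{proof}
Let $\eta=2/p-1\in(0,1)$ and $R=\cot(\pi\eta/4)$. On the real line put $\psi_n=\Re\Theta_{m,n}$ and
\[
F_wx=\sum_nx_ng_n\exp\big(\pm(\I\psi_n-w\phi_{m,n})\big)\qquad(w\in\CC).
\]
We have to estimate $F_1x$. If $|w|=R$, then
\begin{equation}\label{eq:arc}
\|F_wx\|_{L^\infty(\Sigma)}\le e^{RL}\|x\|_{1,\tau}.
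\end{equation}

Now let $w=-\I y$ with $y\in[-R,R]$. The phases $\varphi_n=\psi_n+y\phi_{m,n}$ are then real. Fix $\chi\in C_c^\infty(\Omega\cap\RR)$ with $\chi\ge\mathbf 1_I$. For $n>k$,
\[
(\varphi_n-\varphi_k)'=\sum_{l=k}^{n-1}(\Re\theta_l'+y\Im\theta_l').
\]
If $M_1$ is large in terms of $R$, this is at least $(t_n-t_k)/2$. By Cauchy's estimates, its first two derivatives are at most $c(t_n-t_k)$ in modulus on the support of $\chi$. Two integrations by parts give
\[
\Big|\int\chi\,g_n\overline{g_k}\,e^{\pm\I(\varphi_n-\varphi_k)}\Big|\le c\big(1+|t_n-t_k|\big)^{-2}.
\]
Expanding the square and grouping the indices into the blocks $J_j$, we obtain
\begin{equation}\label{eq:diam}
\|F_wx\|_{L^2(\Sigma)}^2\le\int\chi|F_wx|^2\le c\|x\|_{2,\tau}^2.
\end{equation}

The function $w(s)=R\tan(\pi s/4)$ is bounded on the strip $0\le\Re s\le1$. It maps the line $\Re s=0$ into $[-\I R,\I R]$ and the line $\Re s=1$ into the circle $|w|=R$. Moreover, $w(\eta)=1$. Put $d_j=\sum_{n\in J_j}|x_n|$ and consider the bounded analytic family of operators
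\[
\xi\longmapsto\sum_{j:\,d_j\ne0}\xi_jd_j^{-1}F_{w(s)}(x\mathbf 1_{J_j}).
\]
By \eqref{eq:diam}, its norm from $\ell^2$ to $L^2(\Sigma)$ is at most $c$ when $\Re s=0$. By \eqref{eq:arc}, its norm from $\ell^1$ to $L^\infty(\Sigma)$ is at most $e^{RL}$ when $\Re s=1$. By Stein's interpolation theorem \cite{Ste}, at $s=\eta$ its norm from $\ell^p$ to $L^{p'}(\Sigma)$ is at most $c^{1-\eta}e^{\eta RL}$. Since $\eta R\le4/\pi<2$, it remains to take $\xi_j=d_j$.
\end{proof}

\subsection{Products of matrices}
We pass from the linear estimate to products by means of $q$-variation, as in the appendices of \cite{OSTTW}. For matrices $V_k$ and integers $a\leq b$, let $\operatorname{Var}_q(V;a,b)$ be the supremum of $(\sum_l\|\sum_{k\in I_l}V_k\|^q)^{1/q}$ over finite families of disjoint integer intervals $I_l\subset[a,b)$. We allow $b=\infty$. The next lemma is a discrete form of an estimate of Young and Lyons \cite{Ly}.

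\begin{lemma}\label{lem:Young}
For $1\le q<2$ there is $\epsilon_0>0$ such that $\operatorname{Var}_q(V;a,b)\le\epsilon_0$ with $b<\infty$ implies
\[
\Big\|\prod_{k=a}^{b-1}(\Id+V_k)-\Id\Big\|\le2\operatorname{Var}_q(V;a,b).
\]
\end{lemma}
\begin{proof}
Let $c_0=20/(1-2^{1-2/q})$, $\epsilon_0=1/c_0$ and $v=\operatorname{Var}_q(V;a,b)$. It suffices to show, by induction on $b-a$, that
\[
\Big\|\prod_{k=a}^{b-1}(\Id+V_k)-\Id-\sum_{k=a}^{b-1}V_k\Big\|\le c_0v^2.
\]
This is trivial for $b-a\le1$. Otherwise let $l\in[a,b)$ be the largest integer with $\operatorname{Var}_q(V;a,l)^q\le v^q/2$. Since $\operatorname{Var}_q^q$ is superadditive, also $\operatorname{Var}_q(V;l+1,b)^q\le v^q/2$. Split the product into three factors corresponding to $[a,l)$, $\{l\}$ and $[l+1,b)$. By the inductive hypothesis each factor is within $2v$ of $\Id$, and the left-hand side is at most
\[
2c_02^{-2/q}v^2+3(2v)^2+(2v)^3\le\big(2^{1-2/q}c_0+20\big)v^2=c_0v^2.\qedhere
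\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}}
Set $V_{m,k}=\calD_{m,k}^{-1}R_k\calD_{m,k}$. Its only non-zero entries are $(R_k)_{12}e^{-\I\Theta_{m,k}}$ and $(R_k)_{21}e^{\I\Theta_{m,k}}$, and
\begin{equation}\label{eq:Psi}
\Psi_{m,n}:=\calD_{m,n}^{-1}\Phi_{m,n}=\prod_{k=m}^{n-1}(\Id+V_{m,k}).
\end{equation}
Suppose that \eqref{eq:W} holds at $z$ and that $\Psi_{M,n}(z)$ converges. The limit is invertible, because $|\det\Psi_{M,n}|\asymp1$. Since $\prod_{k=M}^{n-1}Y_k=C_n\calD_{M,n}\Psi_{M,n}C_M^{-1}$, the point $z$ is then stable and \eqref{eq:asym} holds. So we need to prove that, for almost every $z$, condition \eqref{eq:W} implies convergence of $\Psi_{M,n}(z)$, and stability implies \eqref{eq:W}.

If $\rho\in\ell^1$, both implications hold at every point, by \eqref{eq:Psi} and \eqref{eq:gron}. This covers the case $p=1$ and the case of bounded $(t_n)$. From now on $p>1$ and $t_n\to\infty$.

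\smallskip
\emph{Step 1: reduction to an interval.} The function $\kappa$ has finitely many zeros. The rest of $U$ is covered by countably many domains, each mapped by a primitive $\zeta$ of $\kappa$ conformally onto a disc $\Omega$, and on each of which $\kappa$ is bounded away from zero. We use $\zeta$ as the variable, so that $\theta_n'/\tau_n\to1$ uniformly on $\Omega$.

We claim that $\phi_{M,n}(\zeta)=o(t_n)$ whenever $\zeta$ is stable or satisfies \eqref{eq:W}. The second case is clear. In the first, fix $T\geq1$. The sum of $\rho_k$ over $m\le k<n$ tends to zero as $m\to\infty$, uniformly for $t_n-t_m\le T+1$. By \eqref{eq:gron} and Proposition~\ref{prop:diag}(b), $|\phi_{m,n}(\zeta)|\le c$ for such $m,n$ with $m$ large, where $c$ does not depend on $T$. Hence $\limsup_n|\phi_{M,n}(\zeta)|/t_n\le c/T$, which proves the claim.

On the other hand, $\Theta_{M,n}(\zeta)-\Theta_{M,n}(\zeta')=(\zeta-\zeta'+o(1))t_n$. So all the points of $\Omega$ which are stable or satisfy \eqref{eq:W} lie on one horizontal line. After a translation this line is $\RR$. It therefore suffices to consider almost every point of a compact interval $I\subset\Omega\cap\RR$.

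\smallskip
\emph{Step 2: a stopped variation estimate.} Fix $q\in(p,2)$ and $L\in\NN$. For $m\geq M_1$ and $\zeta\in I$ define
\[
\nu_{m,L}(\zeta)=\inf\{n\ge m:|\phi_{m,n}(\zeta)|>L\},\qquad
\calV_{m,L}(\zeta)=\operatorname{Var}_q\big(V_{m,\cdot}(\zeta);m,\nu_{m,L}(\zeta)\big),
\]
where $\inf\emptyset=\infty$. We show that
\begin{equation}\label{eq:var}
\lim_{m\to\infty}\|\calV_{m,L}\|_{L^q(I)}=0.
\end{equation}

Let $d_j=\sum_{n\in J_j}\rho_n$. Let $\mathfrak m$ be the measure with density $d_j^{p-1}\rho_n$ on $[n,n+1)$ for $n\in J_j$. It is finite, so $\delta_m=\mathfrak m([m,\infty))\to0$. For a bounded real interval $Q=[a,b)\subset[m,\infty)$ put
\[
f_Q(\zeta)=\Big\|\int_QV_{m,\lfloor t\rfloor}(\zeta)\,dt\Big\|\,\mathbf 1_{\{\nu_{m,L}(\zeta)\ge b\}}.
\]
Apply Lemma~\ref{lem:HY} to the two entries, with $x_n=\rho_n|Q\cap[n,n+1)|$ and $\Sigma=\{\nu_{m,L}\ge b\}$. Since $x_n\le\rho_n$, we have $\|x\|_{p,\tau}^p\le\mathfrak m(Q)$. As $q<p'$, it follows that
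\[
\|f_Q\|_{L^q(I)}\le ce^{2L}\mathfrak m(Q)^{1/p}.
\]

Divide $[m,\infty)$ into $2^k$ intervals of equal $\mathfrak m$-measure, and let $\mathcal Q_k$ be the family of the bounded ones. Up to a null set, every bounded subinterval of $[m,\infty)$ is a disjoint union of members of $\bigcup_k\mathcal Q_k$, with at most two from each $\mathcal Q_k$. By Minkowski's inequality,
\[
\calV_{m,L}\le2\sum_{k\ge1}\Big(\sum_{Q\in\mathcal Q_k}f_Q^q\Big)^{1/q}.
\]
Consequently $\|\calV_{m,L}\|_{L^q(I)}\le ce^{2L}\delta_m^{1/p}\sum_k2^{k(1/q-1/p)}$, and \eqref{eq:var} follows.

\smallskip
\emph{Step 3: conclusion.} By \eqref{eq:var} and Fatou's lemma, almost every $\zeta\in I$ satisfies $\liminf_m\calV_{m,L}(\zeta)=0$ for all $L\in\NN$. Fix such a point. By Lemma~\ref{lem:Young}, for all $L$ and $\epsilon>0$ there is $m$ such that
\begin{equation}\label{eq:close}
\|\Psi_{m,n}-\Id\|\le\epsilon\qquad\text{for all integers }m\le n\le\nu_{m,L}.
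\end{equation}

Assume \eqref{eq:W}. For large $L$ we have $\nu_{m,L}=\infty$ for every $m$. Since $\Psi_{M,n}=\calD_{M,m}^{-1}\Psi_{m,n}\calD_{M,m}\Psi_{M,m}$, one application of \eqref{eq:close} shows that $(\Psi_{M,n})$ is bounded. Letting $\epsilon\to0$ then shows that it is a Cauchy sequence.

Conversely, assume that $\|\Phi_{m,n}\|\le B$ for all $m\le n$, but \eqref{eq:W} fails. Then every $\nu_{m,L}$ is finite. Use \eqref{eq:close} with $\epsilon=1/2$ and $n=\nu_{m,L}$. By Proposition~\ref{prop:diag}(b),
\[
c^{-1}e^{L/2}\le\|\calD_{m,n}\|=\|\Phi_{m,n}\Psi_{m,n}^{-1}\|\le2B,
\]
which is false for large $L$. This finishes the proof.\qed

\begin{remark}\label{rem:double}
Suppose that $(Y_n)$ converges and that $(\sup_K\|\tD^rY_n\|)\in\ell^p$ for an infinite compact set $K$. Take $Z_n=\cj^n(Y_n)$ and $\tau_n\equiv1$ in Section~\ref{sec:2}. The normalised $2N$-step transfer matrices $Y_{2n+1}Y_{2n}$ are the even-indexed terms of the sequence $(\overline{Z_{n+1}}Z_n)\in\calS_0$. The difference operator of step two equals $\Delta(2+\Delta)$, so it maps $\calS_s$ to $\calS_{s+1}$. Hence the ordinary $r$th differences of $(Y_{2n+1}Y_{2n})$ are in $\ell^p$ on $K$. They are polynomials of bounded degree, so the same holds on every compact set. The limit $\calY^2$ has discriminant $(\tr\calY)^2\discr\calY$. Thus, if $\tr\calY$ is non-constant and $p<2$, Theorem~\ref{thm:B} applies with $2N$ in place of $N$, away from finitely many points.
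\end{remark}

\section{The endpoint}\label{sec:5}
In this section $a_n\equiv1$ and $N=1$. We first make \eqref{eq:W} explicit.

\begin{lemma}\label{lem:free}
If $b\in\ell^2$ and $z\in(-2,2)$, then \eqref{eq:W} holds if and only if the partial sums of $\sum\Im b_n$ are bounded.
\end{lemma}
\begin{proof}
Write $z=2\cos\theta$, where $\lambda^+(\calY(z))=e^{\I\theta}$. We have $\mu_n^+(z)=f(b_n,\ldots,b_{n+r})$ with $f$ holomorphic near $0$. Moreover, $\lambda=f(x,\ldots,x)$ solves $\lambda+\lambda^{-1}=z-x$. Hence
\[
\log\mu_n^+=\I\theta+\sum_{l=0}^rc_lb_{n+l}+O\Big(\sum_{l=0}^r|b_{n+l}|^2\Big),\qquad\text{where}\quad\sum_{l=0}^rc_l=\frac{\I}{2\sin\theta}.
\]
So $\sum_{k=M}^n\log|\mu_k^+|=-(2\sin\theta)^{-1}\sum_{k=M}^n\Im b_k+O(1)$.
\end{proof}

For an integer $Q\ge3$ let $\Lambda_Q=\{\theta\in[0,\pi]:\operatorname{dist}(\theta,\frac\pi Q\ZZ)\ge Q^{-2}\}$, and put $\omega_j=\pi j/Q$. Let $\mathcal P_0(\theta)$ be the spectral projection of $\left(\begin{smallmatrix}0&1\\-1&2\cos\theta\end{smallmatrix}\right)$ for the eigenvalue $e^{\I\theta}$.

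\begin{lemma}\label{lem:Floquet}
Fix $Q$ and $1\le j<Q/2$. Let $b_k=2\epsilon\cos(2\omega_jk)$ with $\epsilon\in\CC$. As $\epsilon\to0$, uniformly in $\theta\in\Lambda_Q$,
\[
\prod_{k=1}^QB_k(2\cos\theta)=e^{\I Q\xi}\mathcal P+e^{-\I Q\xi}(\Id-\mathcal P),
\]
where $\mathcal P=\mathcal P_0(\theta)+O(|\epsilon|)$ is a projection and
\[
\xi=\theta-\frac{\epsilon^2\cot\theta}{4(\sin^2\theta-\sin^2\omega_j)}+O(|\epsilon|^3).
\]
\end{lemma}
\begin{proof}
The product has determinant $1$, and for $\epsilon=0$ its eigenvalues $e^{\pm\I Q\theta}$ are distinct. Hence $\xi$ and $\mathcal P$ are analytic in $\epsilon$, uniformly on $\Lambda_Q$. So is the Floquet solution
\[
u_k=e^{\I\xi k}\sum_{l\in\ZZ/Q\ZZ}f_le^{2\I\omega_lk},
\]
where $f_0=1$ and $f_l=O(|\epsilon|)$ for $l\ne0$. The recurrence relation reads
\[
\big(2\cos\theta-2\cos(\xi+2\omega_l)\big)f_l=\epsilon(f_{l-j}+f_{l+j}).
\]
Taking $l=0$ shows that $\xi-\theta=O(|\epsilon|^2)$. Since $2j\not\equiv0\pmod Q$, taking $l=\pm j$ gives
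\[
f_{\pm j}=\frac{\pm\epsilon}{4\sin\omega_j\sin(\theta\pm\omega_j)}+O(|\epsilon|^2).
\]
Inserting this in the equation for $l=0$, we get
\[
2(\xi-\theta)\sin\theta=-\frac{\epsilon^2\cos\theta}{2(\sin^2\theta-\sin^2\omega_j)}+O(|\epsilon|^3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We build $b$ by concatenating finite words. Given $Q\ge3$, $\delta>0$ and $l\in\NN$, choose $\epsilon$ with $\epsilon^2=\I\delta/(lQ^2)$. The word $W(Q,\delta)$ consists of consecutive blocks indexed by $1\le j<Q/2$, the $j$th block being $\big(2\epsilon\cos(2\omega_jk):1\le k\le lQ\big)$. Over each period of length $Q$ the terms sum to zero, and their squared moduli sum to $2Q|\epsilon|^2$. So $W(Q,\delta)$ has sum zero, its squared $\ell^2$ norm is at most $\delta$, and its partial sums are at most $2\sqrt\delta$ in modulus.

Let $\theta\in\Lambda_Q$ and $\theta_*=\min(\theta,\pi-\theta)$. Let $J$ be the number of $j\ge1$ with $\omega_j<\theta_*$. By Lemma~\ref{lem:Floquet}, as $l\to\infty$ the transfer matrix across the first $J$ blocks at $z=2\cos\theta$ equals
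\[
\alpha\mathcal P_0+\alpha^{-1}(\Id-\mathcal P_0)+o(1),\qquad\text{where}\quad
\log|\alpha|=\frac{\delta\cot\theta}{4Q}\sum_{j=1}^J\frac1{\sin^2\theta-\sin^2\omega_j}.
\]
The error is uniform on $\Lambda_Q$, and we fix $l$ so large that its norm is at most $1$. We have
\[
0<\sin^2\theta-\sin^2\omega_j\le\theta_*-\omega_j\le(J+1-j)\pi/Q\qquad(1\le j\le J).
\]
So the last sum is at least $\frac Q\pi\log(J+1)\ge\frac Q\pi\log(Q\theta_*/\pi)$. Therefore the transfer matrix has norm at least
\begin{equation}\label{eq:growth}
(Q\theta_*/\pi)^{\delta|\cot\theta|/(4\pi)}-1.
\end{equation}

For $s\ge2$ put $Q_s=2^{s^3}$, and let $W'_s$ be the pair $(s^{-4},-s^{-4})$ repeated $s^5$ times. Let $b$ be the concatenation of the words
\[
W(Q_s,s^{-2}),\quad W(Q_s+1,s^{-2}),\quad W'_s\qquad(s=2,3,\ldots).
\]
Then $b\in\ell^2$ and $\sum b_n$ converges. By Lemma~\ref{lem:free}, \eqref{eq:W} holds on $(-2,2)$.

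Let $\theta\in(0,\pi)$ with $\theta\ne\pi/2$. Distinct fractions with denominators $Q$ and $Q+1$ differ by at least $1/(Q(Q+1))$, and the two families coincide only at integers. Hence $\theta\in\Lambda_Q\cup\Lambda_{Q+1}$ for all large $Q$. Since $s^{-2}\log Q_s\to\infty$, the bound \eqref{eq:growth} shows that $2\cos\theta$ is not stable.

At $z=0$ the transfer matrix across a pair $(y,-y)$, $y>0$, is
\begin{equation}\label{eq:pair}
-\begin{pmatrix}1&y\\y&1+y^2\end{pmatrix},
\end{equation}
whose spectral radius is at least $1+y$. So the transfer matrix across $W'_s$ has norm at least $(1+s^{-4})^{s^5}$, which tends to infinity.

Finally, let $z\notin(-2,2)$. Then $Y_n(z)$ converges to a matrix with unbounded powers, so $z$ is not stable.
\end{proof}

\section{Applications}\label{sec:6}
The link between stability and the spectrum is essentially the one in \cite[Section 3]{Sw}.

\begin{corollary}\label{cor:spec}
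Suppose that $\sum_n1/|a_{nN+i-1}|=\infty$. Then $\calA$ is proper, and every stable point belongs to $\sigmaEss(A)$ and is not an eigenvalue of $A$.
\end{corollary}
\begin{proof}
Carleman's condition gives properness. If $z$ is stable, then by \eqref{eq:stable} no generalised eigenvector is in $\ell^2$. So $A-z$ is injective, and $\delta_0$ is not in its range. If $f$ is orthogonal to the range, then $(\calA-z)\overline f=0$, so $f=0$. The range is thus dense but not closed.
\end{proof}

\subsection{Discrete Schr\"odinger operators}
In the following examples $a_n\equiv1$.

\begin{example}
Let $N=1$, and let $b$ be bounded with $\tD^rb\in\ell^1$. For real $x$ we have $\tr(\overline{Y_n}Y_n)=|x-b_n|^2-2$, and the upper left entry of $\overline{Y_n}Y_n$ is $-1$. By Theorem~\ref{thm:A},
\[
x\in\RR\text{ is stable}\quad\Longleftrightarrow\quad\limsup_{n\to\infty}|x-b_n|<2.
\]
For instance, take $b_n=\cos(n^\beta)+\I(-1)^n\sin(n^\beta)$ with $0<\beta<1$, and $r>1/(1-\beta)$. The real stable points form exactly the interval $(-1,1)$. Here the imaginary part of the potential does not even decay.
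\end{example}

\begin{example}\label{ex:lp}
Let $N=1$ and $b\in\ell^p$ with $p<2$. By Theorem~\ref{thm:B} and Lemma~\ref{lem:free}, almost every point of $(-2,2)$ is stable if the partial sums of $\sum\Im b_n$ are bounded. Otherwise almost none is. For $b_n=\I/(n+1)$ we have $\Delta b\in\ell^1$, so no point of $(-2,2)$ is stable, although $\tD b\in\ell^p$ for all $p>1$.
\end{example}

\begin{example}\label{ex:wvn}
Let $b_{2n}=-b_{2n+1}=1/(n+1)$. By \eqref{eq:pair}, the point $0$ is not stable. Taking $N=1$, we see that for $p>1$ the exceptional set in Theorem~\ref{thm:B} can be non-empty. Taking $N=2$, $i=0$ and $K=\{0\}$, we have \eqref{eq:twisted} and $\mathcal L=\{-\Id\}$. The sequence $b\equiv0$ has the same set $\mathcal L$, and for it $0$ is stable.
\end{example}

\subsection{Periodic modulations}
Let $\alpha_n>0$ and $\beta_n\in\RR$ be $N$-periodic. Let $\frakX(z)$ be the matrix $X_N(z)$ built from $\alpha,\beta$ in place of $a,b$. Assume that $|\tr\frakX(0)|<2$ and
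\begin{equation}\label{eq:mod}
|a_n|\to\infty,\qquad\frac{a_n}{|a_n|}\to\gamma,\qquad\frac{a_{n-1}}{a_n}-\frac{\alpha_{n-1}}{\alpha_n}\to0,\qquad\frac{b_n}{a_n}-\frac{\beta_n}{\alpha_n}\to0.
\end{equation}
Take $i=0$ and $\tau_n=\min(1,\alpha_0/|a_{nN}|)$. Then hypothesis (a) of Theorem~\ref{thm:B} holds with $\calY=\frakX(0)$ and $\calG=\overline\gamma\,\frakX'(0)$. Indeed, $\tr\frakX'(0)\ne0$, because the trace of a real periodic transfer matrix has no critical points inside the bands (see \cite[Chapter 7]{Te}).

\begin{example}
Let $N=1$ and $a_n=(n+1)^\lambda$ with $0<\lambda<1$. Let $b_n=O(n^{-\mu})$ be any complex sequence, where $(1-\lambda)/2<\mu\le1$. The sum of $\sup_{|z|\le1}\|\Delta Y_n(z)\|$ over $J_j$ is $O(j^{-\mu/(1-\lambda)})$. So Theorem~\ref{thm:B} applies with $r=1$ and some $p<2$, with no regularity required of $b$. If $b$ is real, choose $e_0^-=\overline{e_0^+}$. Then $\mu_n^-=\overline{\mu_n^+}$ on $\RR$, so \eqref{eq:W} holds there, and almost every real point is stable.
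\end{example}

For $r=1$, the inclusion $\gamma\RR\subset\sigma(A)$ below was proved in \cite[Section 6.2]{Sw}. We extend it to all $r$ and identify the essential spectrum.

\begin{corollary}\label{cor:mod}
Assume \eqref{eq:mod} and $|\tr\frakX(0)|<2$. Suppose that, along every residue class modulo $N$, the sequences $(a_{n-1}/a_n)$, $(b_n/a_n)$ and $(\gamma/a_n)$ have summable twisted differences of order $r$. Then every compact subset of $\gamma\RR$ is stable. If $\sum1/|a_n|=\infty$, then $\gamma\RR\subset\sigmaEss(A)$ and $A$ has no eigenvalues on $\gamma\RR$. If moreover $\tr\frakX(0)\ne0$, then
\[
\sigmaEss(A)=\gamma\RR.
\]
\end{corollary}
\begin{proof}
Replacing $\calA$ by $\overline\gamma\calA$, we may assume $\gamma=1$. By \eqref{eq:mod}, stability does not depend on $i$, so we take $i=0$. Let $Z_n$ be the vector of the terms of the three sequences with indices $nN,\ldots,nN+N-1$, conjugated $n$ times. The coefficients of the polynomial $Y_n$, conjugated $n$ times, are smooth functions of $Z_n$. By Lemmas~\ref{lem:GN} and \ref{lem:S}, \eqref{eq:twisted} holds for every compact $K\subset\RR$. The first two claims now follow from Theorem~\ref{thm:A} and Corollary~\ref{cor:spec}.

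Let $\tr\frakX(0)\ne0$ and $z\notin\RR$. By Remark~\ref{rem:double}, Section~\ref{sec:41} applies with $2N$ in place of $N$, with $p=1$ and $\tau_n=\min(1,\alpha_0/|a_{2nN}|)$. The limit $\frakX(0)^2$ is constant, so $U$ may be chosen to contain $0$ and $z$. The eigenvalues of this limit are non-real and conjugate, and $\tr\calG=2\tr\frakX(0)\tr\frakX'(0)$. Hence $\kappa$ is a non-zero real constant. Since $0$ is stable, $\phi_{m,n}(0)$ is bounded by \eqref{eq:gron}. Furthermore,
\[
\Im\theta_k(z)-\Im\theta_k(0)=\big(\kappa\Im z+o(1)\big)\tau_k.
\]
Interchanging the labels $\pm$ if necessary, we obtain $\phi_{m,n}(z)\ge2c_1(t_n-t_m)-c$ for some $c_1>0$.

Thus $\prod_{k=m}^{n-1}|\mu_k^+/\mu_k^-|$ is bounded in $m\le n$ and tends to $0$ as $n\to\infty$, while $\sum\|R_n\|<\infty$. Under these conditions the discrete Levinson theorem \cite{BL} gives a fundamental matrix $(\Id+o(1))\calD_{M,n}$ for the system $y_{n+1}=D_n(\Id+R_n)y_n$. So there are independent generalised eigenvectors $u^\pm$ with
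\[
|a_k||u_k^\pm|^2\le ce^{\mp\phi_{M,n(k)}(z)}\qquad\text{for large }k,\text{ where }n(k)=\lfloor k/(2N)\rfloor.
\]
Normalise them so that $a_k(u_k^-u_{k+1}^+-u_k^+u_{k+1}^-)=1$, and set $G_{kl}=u^+_{\max(k,l)}u^-_{\min(k,l)}$. With $t_0=0$ we have
\[
|G_{kl}|\le c|a_ka_l|^{-1/2}e^{-c_1|t_{n(k)}-t_{n(l)}|}.
\]
Since $1/|a_l|\asymp\tau_{n(l)}$ for large $l$, Schur's test with weights $|a_l|^{-1/2}$ shows that $G$ is bounded on $\ell^2$. For $f\in\ell^2$, the sequences $(\calA-z)Gf$ and $f$ agree except possibly at the index $0$. As $\calA$ is proper, $(A-z)G-\Id$ is a bounded operator of rank at most one. So the range of $A-z$ is closed and of finite codimension. The kernel has dimension at most one, whence $z\notin\sigmaEss(A)$.
\end{proof}

\begin{remark}
The condition $\tr\frakX(0)\ne0$ cannot be dropped. Take $N=1$, $a_n=\sqrt{n+1}$ and $b_n=\I(-1)^n$. Let $A_0$ be the self-adjoint operator with the same $a_n$ and zero diagonal, so that $\sigmaEss(A_0)=\RR$. Since $A_0$ anticommutes with multiplication by $(-1)^n$, we have $(A-\I y)(A+\I y)=A_0^2-1+y^2$. For $0<y<1$ the right-hand side is not Fredholm, so one of the points $\pm\I y$ belongs to $\sigmaEss(A)$.
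\end{remark}

\end{document}
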